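# Priority Arguments and Excluded Middle in the Calculus of Inductive Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We measure the classical logic contained in central theorems about the semi-decidable Turing degrees, using synthetic Turing reducibility in the Calculus of Inductive Constructions (CIC).

Priority arguments are customarily called 0′, 0″, or 0‴ arguments, after the oracle needed to see how their requirements are met. This classifies proofs. We show that, for a theorem of each class, the level is a property of the statement itself.

Given Church's thesis and independence of premise at the matching level, Sacks' low splitting theorem, the Lachlan–Yates minimal pair theorem, and the existence of a high branching degree are equivalent to excluded middle for $\Sigma_1$, $\Sigma_2$, and $\Sigma_3$ propositions, respectively. A similar analysis of Lachlan's nonsplitting theorem has a purely classical consequence: every computably enumerable degree that is not high₂ splits over all smaller ones. This was previously known for low₂ degrees.

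## 1 Introduction

Synthetic computability [4] treats the functions of a constructive foundation as the computable ones. Forster, Kirst, and Mück [9] extend this approach to Turing reducibility in CIC by describing oracle computations as trees of questions. They name the priority method as a challenge. Since then, the Kleene–Post theorem and Post's hierarchy theorem have been proved in their setting [10], and Zeng, Forster, Kirst, and Nemoto [25] have solved Post's problem from the limited principle of omniscience (LPO), that is, excluded middle for $\Sigma_1$ propositions.

This leaves two questions. First, does the priority method need classical logic at all? Secondly, if it does, is LPO enough for infinite injury and for the 0‴ arguments on which much of degree theory rests? Inspecting the known proofs cannot give lower bounds. Most of the theorems are existential, so a lower bound must apply to every possible witness.

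We answer both questions with the following equivalences:

$$
\begin{aligned}
\Sigma_1\text{-LEM} &\iff \Pi_1\text{-IP} \;+\; \text{the halting problem splits into two low predicates},\\
\Sigma_2\text{-LEM} &\iff \Pi_2\text{-IP} \;+\; \text{there is a semi-decidable minimal pair},\\
\Sigma_3\text{-LEM} &\iff \Pi_3\text{-IP} \;+\; \text{there is a high branching degree}.
\end{aligned}
$$

Here $\Pi_n$-IP is independence of premise for $\Pi_n$ premises. It is realised by the oracle $\emptyset^{(n-1)}$, whereas $\Sigma_n$-LEM needs $\emptyset^{(n)}$. Each theorem thus contributes exactly one jump. Classically, the three theorems are obtained by finite injury [18], infinite injury [15, 24], and a 0‴ argument [22].

Lower bounds of this kind also restrict where in the degrees a theorem can have witnesses. Lachlan [16] constructed a computably enumerable (c.e.) degree that does not split over some smaller one. Harrington, and Shore and Slaman, showed that such a degree is not low₂ [20]. We show that it must be high₂.

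*Contribution.* We prove the three equivalences above (Theorems 6, 10, and 11). The last two rest on one construction, which also shows that witnessing a non-trivial infimum $C$ of c.e. degrees requires exactly the oracle $C''$ (Theorem 12). We derive De Morgan's law for $\Sigma_3$ propositions from LPO and the nonsplitting theorem (Theorem 15), and obtain the splitting theorem for degrees that are not high₂ (Theorem 16).

*Outline.* Section 2 fixes the setting, and Section 3 imports the classical constructions. Section 4 treats finite injury. Section 5 contains the main construction, which is applied to logical principles in Section 6 and to oracles in Section 7. Section 8 is about nonsplitting. Section 9 discusses limitations, related work, and future work.

## 2 Oracle Computations and Logical Principles

All predicates are on $\mathbb N$. The characteristic relation $\hat p\,x\,o$ means $p\,x$ if $o=\mathsf{true}$, and $\neg p\,x$ if $o=\mathsf{false}$. A proposition $P$ is *classical* if $P\lor\neg P$. A predicate is classical if all its instances are.

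Following [9], a *tree* is a partial function $\tau$ that maps an input and a list of Boolean answers to either a further question or a Boolean output. We write $\tau^q\,x\triangleright o$ if there is a finite interrogation of $\tau$ on $x$, with all answers correct according to $\hat q$, that ends with output $o$. The tree *reduces* $p$ to $q$ if

$$\forall x\,o.\ \ \hat p\,x\,o\leftrightarrow\tau^q\,x\triangleright o,$$

and $p\preceq q$ means that some tree does. From [9] we use that outputs are unique, that $\preceq$ is a preorder with joins $p+q$, and that decidable predicates reduce to every predicate. We code joins into $\mathbb N$ by parity.

Throughout, we assume Church's thesis (CT): every function $\mathbb N\to\mathbb N$ is $\mu$-recursive. Partial values can be evaluated step by step, so CT gives enumerations $\tau_e$ of all trees and $W_e$ of all semi-decidable predicates, for which the s-m-n and recursion theorems hold. For semi-decidable $a$, we write $a_s$ for the finite set enumerated by stage $s$. The halting problem and the jump are

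$$K\,e:=W_e\,e,\qquad q'\,e:=\exists o.\ \tau_e^q\,e\triangleright o.$$

A predicate $a$ is *low* if $a'\preceq K$, and *high* if $K'\preceq a'$.

The $\Sigma_n$ and $\Pi_n$ propositions are the usual prenex forms over Boolean functions. We consider the following principles:

- $\Sigma_n$-LEM: every $\Sigma_n$ proposition is classical. For $n=1$ this is LPO.
- $\Sigma_n$-DNE: $\neg\neg P\to P$ for $P\in\Sigma_n$. For $n=1$ this is Markov's principle.
- $\Sigma_n$-DML: $\neg(P_0\land P_1)\to\neg P_0\lor\neg P_1$ for $P_0,P_1\in\Sigma_n$.
- $\Pi_n$-IP: $(P\to\exists i.\,Q\,i)\to\exists i.\,(P\to Q\,i)$ for $P\in\Pi_n$ and any predicate $Q$.

Independence of premise lies between consecutive levels of excluded middle:

**Lemma 1.** *$\Sigma_n$-LEM implies $\Pi_n$-IP, and $\Pi_{n+1}$-IP implies $\Sigma_n$-LEM.*

*Proof.* Under $\Sigma_n$-LEM, $\Pi_n$ propositions are classical [1], so the first claim follows by cases on the premise.

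For the second, we prove $\Sigma_m$-LEM by induction on $m\le n$. Let $P=\exists t.\,Q\,t$ with $Q\in\Pi_{m-1}$. Then $Q$ is classical by the induction hypothesis. Since $P\in\Pi_{n+1}$, we obtain $t$ with $P\to Q\,t$. So $P$ is equivalent to $Q\,t$. ∎

If $c$ is classical, then the list $c{\restriction}s$ of its first $s$ truth values exists for every $s$. Our goals are propositions, so we may refer to these lists freely. For Boolean functions $r$, we call the propositions

$$\exists s.\ r(c{\restriction}s),\qquad \exists t\,\forall s.\ r(t,c{\restriction}s),\qquad \forall t\,\exists s.\ r(t,c{\restriction}s)$$

$\Sigma_1(c)$, $\Sigma_2(c)$, and $\Pi_2(c)$, respectively.

We write $\tau^c\,x\triangleright_s o$ if the interrogation has fewer than $s$ questions, all below $s$, and each evaluation of the tree takes at most $s$ steps. This is decidable from $c{\restriction}s$ and monotone in $s$. It holds for some $s$ exactly if $\tau^c\,x\triangleright o$.

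The next lemma allows us to describe reductions as searches.

**Lemma 2.** *Let $q$ be classical, and let $g$ map a number and a Boolean list to an optional Boolean. Suppose that for every $x$, some $g\,x\,(q{\restriction}s)$ returns a value, and that every value $o$ so returned satisfies $\hat p\,x\,o$. Then a tree depending only on $g$ reduces $p$ to $q$.*

*Proof.* On input $x$ and answer list $l$, output the value of $g\,x\,l$ if there is one, and otherwise ask $|l|$. The correct answer lists are initial segments of $q$. Hence the tree always outputs some $o$ with $\hat p\,x\,o$. This suffices because $\hat p$ is functional. ∎

## 3 Transfer from Classical Arithmetic

We call $c$ a *proper infimum* of $a$ and $b$ if $c\preceq a$, $c\preceq b$, neither $a$ nor $b$ reduces to $c$, and

$$\forall p.\ \ p\preceq a\to p\preceq b\to p\preceq c.$$

We analyse the following statements. In them, $a,b,c,a_j,v_j$ range over semi-decidable predicates.

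- **FM:** there are $a,b$ with $a\not\preceq b$ and $b\not\preceq a$.
- **Split:** $K$ is the disjoint union of two low predicates $a_0,a_1$.
- **MinPair:** the empty predicate is a proper infimum of some $a,b$.
- **HighBranch:** some high $c$ is a proper infimum of some $a,b$.
- **NonSplit:** there are $a\preceq b$ with $b\not\preceq a$ such that, whenever $a\preceq v_j\preceq b$ for $j=0,1$ and $b\preceq v_0+v_1$, we have $b\preceq v_0$ or $b\preceq v_1$.

All five are classical theorems. FM is due to Friedberg and Muchnik [11, 17], Split to Sacks [18], MinPair to Lachlan and Yates [15, 24], and NonSplit to Lachlan [16].

For HighBranch, Slaman [22] shows that every non-trivial interval of the c.e. degrees contains an incomparable pair with an infimum. Apply this to the interval between Sacks' incomplete high set [19] and $K$. An infimum in the c.e. degrees is an infimum in all degrees [15].

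Each of these proofs is an effective construction with an arithmetical verification. We use them in the following form, where PA is Peano arithmetic.

**Fact 3.** *For each of the five statements there are specific numerals, coding the sets and the fixed reductions it asserts to exist, of which PA proves the stated properties.*

Fact 3 is used only to prove the five statements. None of our lower bounds depends on it. The transfer to CIC uses known conservation results:

**Lemma 4.** *Let $n\ge1$.*

1. *If PA proves $\forall\bar x\,\exists\bar y.\,\theta$, where $\theta$ is a Boolean combination of $\Sigma_n$ and $\Pi_n$ formulas, then this sentence follows from $\Sigma_n$-LEM.*
2. *If $p\in\Sigma_{n+1}$, $q\in\Sigma_n$, and PA proves that $\tau_e$ reduces $p$ to $q$, then this follows from $\Sigma_n$-LEM.*
3. *If PA proves $W_k\not\preceq W_l$, then this is provable without classical axioms.*

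*Proof.* Part 1 is the $\Pi_{n+2}$-conservativity of PA over Heyting arithmetic (HA) with $\Sigma_n$-LEM, in the form proved in [12].

For 2, the statement $\tau_e^q\,x\triangleright o$ has the form $\exists u.\,\theta$ with $\theta$ as in 1. Consider the three assertions that $\tau_e^q$ is total, that output $\mathsf{true}$ implies $p\,x$, and that output $\mathsf{false}$ implies $\neg p\,x$. Each is provable in PA and can be put in the form required by 1. Together they give the reduction.

For 3, let $\psi(e,x)$ be the $\Sigma_2$ formula saying that $\tau_e^{W_l}$ outputs the truth value of $W_k\,x$. PA proves $\forall e.\,\neg\forall x.\,\psi$. So HA proves $\forall e.\,\neg\forall x.\,\psi^N$, where $N$ is the negative translation. Suppose $\tau_e$ reduces $W_k$ to $W_l$. From $\neg\neg(W_k\,x\lor\neg W_k\,x)$ we get $\neg\neg\psi(e,x)$ for all $x$. Since $\psi$ is prenex, this implies $\psi^N(e,x)$, a contradiction. ∎

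## 4 Finite Injury

We first record a direct consequence of the negative translation. It shows that Post's problem itself needs no classical logic.

**Corollary 5.** *FM holds.*

*Proof.* By Fact 3 and Lemma 4(3). ∎

Lowness is different, because a reduction has to provide terminating interrogations.

**Theorem 6.** *$\Sigma_1$-LEM is equivalent to the conjunction of $\Pi_1$-IP and Split.*

*Proof.* The forward direction follows from Lemma 1, Fact 3, and Lemma 4(1, 2).

Conversely, let $\sigma_j$ reduce $a_j'$ to $K$. Let $R_j(x,s)$ be the output, if any, of running $\sigma_j$ on $x$ for $s$ steps against the finite set $K_s$. If $\sigma_j^K\,x\triangleright o$, then $R_j(x,s)=o$ for all large $s$, because the finitely many positive answers are eventually enumerated.

Let $P:=\exists t.\,f\,t=\mathsf{true}$. For a number $y$, consider the tree that searches for a witness of $P$, then asks $y$, and terminates exactly if the answer is negative. Its code $x$ is computable from $y$, and

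$$a_j'\,x\leftrightarrow P\land\neg a_j\,y.$$

By the recursion theorem, choose $y$ such that

$$K\,y\ \leftrightarrow\ \exists s.\ (\exists t\le s.\ f\,t=\mathsf{true})\land R_0(x,s)=R_1(x,s)=\mathsf{true}.\tag{1}$$

We have $P\to\neg\neg K\,y$. Indeed, $P$ and $\neg K\,y$ give $a_0'\,x$ and $a_1'\,x$. Both runs then eventually return $\mathsf{true}$, so $K\,y$ holds by (1).

It follows that $\neg a_{1-j}\,y$ implies $\neg a_j'\,x$, since otherwise we would have both $P$ and $\neg K\,y$. Therefore

$$\neg a_{1-j}\,y\ \to\ \exists s_j\,\forall s\ge s_j.\ R_j(x,s)=\mathsf{false}.$$

The premise is $\Pi_1$, so IP provides $s_0$ and $s_1$ outright.

If $P$ has a witness below $\max(s_0,s_1)$, we are done. Otherwise we refute $P$. Assume $P$. As the goal is falsity, we may also assume $K\,y$. By (1), both runs return $\mathsf{true}$ at some $s\ge\max(s_0,s_1)$. But $a_j\,y$ holds for some $j$. Then $\neg a_{1-j}\,y$, so $R_j(x,s)=\mathsf{false}$, a contradiction. ∎

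## 5 Two Common Lower Bounds

In this section, $a$ and $b$ are semi-decidable, $c$ is classical, and all $\Sigma_1(c)$ propositions are assumed classical. In particular, $a$ and $b$ are classical.

Fix a $\Sigma_2(c)$ proposition $\exists t\,\forall s.\,r(t,c{\restriction}s)$. Call $t$ a *witness* if $\forall s.\,r(t,c{\restriction}s)$. This property is classical, being the negation of a $\Sigma_1(c)$ proposition. Let $t_s$ be the least $t$ such that either $t=s$, or $r(t,c{\restriction}s')$ holds for all $s'\le s$. The sequence $t_s$ is non-decreasing. It eventually equals the least witness if there is one, and is unbounded otherwise.

We construct predicates $X_0,X_1$ such that any codes reducing them to $c$ bound the least witness. The idea is that $X_j$ records when $a$ and $b$ both change within one interval of time. Suppose a candidate reduction has declared that no such double change will occur, and then $b$ changes. As long as we keep the interval open, $a$ cannot change without refuting the candidate. A single predicate must close its intervals in order to be reducible to $b$. Two predicates can take turns, so that some interval is always open.

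Formally, every stage $s$ belongs to a *side* $j_s\in\{0,1\}$, with $j_0=0$. We call $s$ a *switch* if $j_{s+1}\ne j_s$, and write $k_s$ for the number of switches before $s$. A *$j$-interval* is a pair $u<v$ of consecutive stages of side $j$. Define

$$X_j\langle n,m\rangle\ :=\ \text{there is a } j\text{-interval }(u,v)\text{ with } m\le u,\ \ a_u{\restriction}n\ne a_v{\restriction}n,\ \ b_u{\restriction}n\ne b_v{\restriction}n.$$

Let $X_{j,s}$ be the restriction to intervals with $v\le s$. A code $i$ is *refuted on side $j$ at stage $s$* if some $x<s$ satisfies both $\tau_i^c\,x\triangleright_s\mathsf{false}$ and $X_{j,s}\,x$. Refutations persist.

It remains to define the sides. With $j=j_s$, stage $s$ is a switch exactly if one of the following holds:

- **(S1)** $t_{s+1}\ne t_s$.
- **(S2)** There are a code $i\le t_s$, not refuted on side $j$ at stage $s$, and numbers $n,m\le s$ such that
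$$k_s\le n,\qquad \tau_i^c\langle n,m\rangle\triangleright_s\mathsf{false},\qquad b_s{\restriction}n\ne b_{s+1}{\restriction}n.$$

By recursion, $j_s$, $k_s$, and $X_{j,s}$ are computed from $c{\restriction}s$. Side $j$ is *alive* if $\forall m\,\exists s\ge m.\ j_s=j$. This is a $\Pi_2(c)$ proposition. If there is no witness, then (S1) makes both sides alive.

We first check that a live side gives a common lower bound.

**Lemma 7.** *There are trees that reduce $X_j$ to $a+c$ and to $b+c$, provided side $j$ is alive. Their codes are computable from $j$ and a code of $r$.*

*Proof.* We use Lemma 2. On input $\langle n,m\rangle$, search for $s$ with $j_s=j$ and $a_s{\restriction}n=a{\restriction}n$, and return the truth value of $X_{j,s}\langle n,m\rangle$. The search succeeds because $a$ is classical and side $j$ is alive.

Since $s$ belongs to side $j$, every $j$-interval $(u,v)$ with $v>s$ has $u\ge s$. So $a{\restriction}n$ does not change in it, and the returned value is correct. The argument for $b$ is the same. ∎

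The next lemma is the core of the argument.

**Lemma 8.** *Suppose $a\not\preceq c$ and $b\not\preceq c$. Let $i_0,i_1$ be such that $\tau_{i_j}$ reduces $X_j$ to $c$ if side $j$ is alive. If $t$ is the least witness, then $t<\max(i_0,i_1)$.*

*Proof.* The claim is decidable, so assume $i_0,i_1\le t$ for a contradiction. Choose $s_0$ with $t_s=t$ for all $s\ge s_0$.

*There are arbitrarily late switches.* Let $s_1\ge s_0$. The existence of a switch at or after $s_1$ is $\Sigma_1(c)$, so it suffices to refute the contrary. Suppose there is none, and put $j:=j_{s_1}$ and $k:=k_{s_1}$. Then side $j$ is alive. So $\tau_{i_j}$ reduces $X_j$ to $c$, and $i_j$ is never refuted on side $j$.

We show $b\preceq c$. Given $x$, put $n:=\max(k,x+1)$. Search for $s\ge\max(s_1,n)$ and $m\le s$ with

$$\tau_{i_j}^c\langle n,m\rangle\triangleright_s\mathsf{false}.$$

The search succeeds, since $\neg X_j\langle n,m\rangle$ holds for any $m$ with $a_m{\restriction}n=a{\restriction}n$. At every stage from $s$ on, $i_j,n,m$ satisfy all conditions of (S2) except possibly the last. As there are no more switches, $b{\restriction}n$ never changes again. Hence $b\,x\leftrightarrow x\in b_s$. Lemma 2 gives $b\preceq c$, contrary to assumption.

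*Late switches determine $a$.* Whether a code is ever refuted on a given side is $\Sigma_1(c)$. So there is $s_2\ge s_0$ such that every $i\le t$ that is ever refuted on a side is refuted on that side at $s_2$.

Let $s\ge s_2$ be a switch, let $s'$ be the next switch, and put $j:=j_s$. Since (S1) fails at $s$, condition (S2) holds for some $i,n,m$. The pair $(s,s'+1)$ is a $j$-interval with $m\le s$, and $b{\restriction}n$ changes in it.

If $a{\restriction}n$ also changed in it, then $X_j\langle n,m\rangle$ would hold. Then $i$ would eventually be refuted on side $j$, hence already at $s_2$, contradicting (S2). Since $k_s\le n$, we conclude

$$a_s{\restriction}k_s=a_{s'+1}{\restriction}k_s.$$

The same holds at every later switch. The corresponding intervals cover all stages from $s$ on, and the switch count is non-decreasing. Hence $a_s{\restriction}k_s=a{\restriction}k_s$ for every switch $s\ge s_2$.

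To compute $a\,x$ from $c$, search for a switch $s\ge s_2$ with $k_s>x$ and test $x\in a_s$. The search succeeds by the first part. Thus $a\preceq c$, the desired contradiction. ∎

## 6 Minimal Pairs and Branching Degrees

Together, the two lemmas turn any proper infimum into excluded middle.

**Theorem 9.** *Let $c$ be classical, and let all $\Sigma_1(c)$ propositions be classical. If $c$ is a proper infimum of two semi-decidable predicates and IP holds for $\Pi_2(c)$ premises, then all $\Sigma_2(c)$ propositions are classical.*

*Proof.* Apply Section 5 to the given proposition. We have $a+c\preceq a$ and $b+c\preceq b$. So Lemma 7 and the infimum property give

$$\text{side } j\text{ is alive}\ \to\ \exists i.\ \tau_i\text{ reduces }X_j\text{ to }c.$$

By IP we obtain $i_0,i_1$ as in Lemma 8. Being a witness is classical, so if there is a witness, there is a least one, and it lies below $\max(i_0,i_1)$. The proposition is therefore equivalent to a finite disjunction of classical propositions. ∎

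For the empty oracle, this determines the strength of the minimal pair theorem.

**Theorem 10.** *$\Sigma_2$-LEM is equivalent to the conjunction of $\Pi_2$-IP and MinPair.*

*Proof.* By Lemma 1, $\Pi_2$-IP implies LPO. So Theorem 9 with $c=\emptyset$ gives the backward direction.

Now assume $\Sigma_2$-LEM. Lemma 1 gives IP. Take $a,b$ from Fact 3 and put $c:=\emptyset$. By Lemma 4(3), neither reduces to $c$. Moreover, PA proves that for all $e,e'$,

$$
\begin{aligned}
&\big(\exists x.\ \neg\exists o.\ \tau_e^a\,x\triangleright o\land\tau_{e'}^b\,x\triangleright o\big)\\
\lor\ &\big(\exists i.\ \tau_i^c\text{ is total}\ \land\ \neg\exists x\,o.\ \tau_i^c\,x\triangleright o\land\tau_e^a\,x\triangleright\neg o\big).
\end{aligned}\tag{2}
$$

The negated formulas are $\Sigma_2$, and totality is $\Pi_2$. So (2) transfers by Lemma 4(1).

Let $\tau_e$ and $\tau_{e'}$ reduce some $p$ to $a$ and $b$. For each $x$ we have $\neg\neg(p\,x\lor\neg p\,x)$. So it is not false that both trees return the same output on $x$, and by $\Sigma_2$-LEM they do. Hence the second disjunct of (2) holds. Its tree $\tau_i^c$ is total and agrees with the total $\tau_e^a$. It therefore reduces $p$ to $c$. ∎

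For $c=\emptyset$, the predicates $X_j$ are semi-decidable. The backward direction thus needs the minimal pair property only for semi-decidable lower bounds.

A high infimum gives one more level.

**Theorem 11.** *$\Sigma_3$-LEM is equivalent to the conjunction of $\Pi_3$-IP and HighBranch.*

*Proof.* The forward direction is as in Theorem 10, with $a,b,c$ from Fact 3. Totality in (2) is now $\Pi_3$. The reductions $c\preceq a$, $c\preceq b$, and $K'\preceq c'$ transfer by Lemma 4(2).

Conversely, $\Pi_3$-IP gives $\Sigma_2$-LEM, so $c$ is classical. That a list is an initial segment of $c$ is a conjunction of a $\Sigma_1$ and a $\Pi_1$ proposition. Hence $\Sigma_1(c)\subseteq\Sigma_2$ and $\Pi_2(c)\subseteq\Pi_3$. By Theorem 9, all $\Sigma_2(c)$ propositions are classical.

It remains to express $P=\exists t\,\forall n\,\exists s.\,f(t,n,s)$ as a $\Sigma_2(c)$ proposition. Let $h(t)$ code the tree that asks $K$ whether $\exists s.\,f(t,n,s)$, for $n=0,1,\dots$, and terminates at the first negative answer. By LPO, $P\leftrightarrow\exists t.\,\neg K'(h(t))$. If $\sigma$ reduces $K'$ to $c'$, then

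$$P\leftrightarrow\exists t.\ \sigma^{c'}\,h(t)\triangleright\mathsf{false}.$$

In an interrogation of $c'$, the evaluations of the tree are $\Sigma_1$, the positive answers are $\Sigma_1(c)$, and the negative answers are negations of $\Sigma_1(c)$ propositions. Collecting the existential quantifiers yields a $\Sigma_2(c)$ proposition. ∎

## 7 Oracles for Infima

The construction also gives a result about ordinary Turing degrees that involves neither type theory nor IP. In this section we reason classically about sets of numbers.

**Theorem 12.** *Let $A,B,C$ be c.e. sets such that $C$ is a proper infimum of $A$ and $B$. For every set $D$, the following are equivalent:*

1. *$C''\le_T D$.*
2. *There is a partial $D$-computable $\psi$ such that, whenever $\tau_e^A$ and $\tau_{e'}^B$ are total and compute the same set, $\psi(e,e')$ is a code reducing this set to $C$.*
3. *As in 2, but $\psi(e,e')$ is only required to be an upper bound for some such code.*

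*Proof.* For 1 → 2, search for $i$ such that $\tau_i^C$ is total and never contradicts $\tau_e^A$. Both conditions are $\Pi_2(C)$. The implication 2 → 3 is trivial.

Assume 3. Consider a uniformly computable family of functions $r$ as in Section 5, for which $D$ decides whether a given $t$ is a witness. We claim that $D$ also decides whether a witness exists.

Compose the trees of Lemma 7 with fixed reductions of $C$ to $A$ and $B$. This gives a pair of codes for each side. Search simultaneously for a witness and for convergence of $\psi$ on both pairs. One search succeeds, because both sides are alive if there is no witness. If both values converge, then Lemma 8 shows that the least witness, if any, lies below their maximum. Here we take $i_j=0$ for a side that is not alive. A finite check proves the claim.

We apply the claim three times. Witnesses for membership in $\emptyset'$ are decidable, so $C\le_T\emptyset'\le_T D$. Witnesses for membership in $C'$ are decidable from $C$, so $C'\le_T D$. Finally, $C''$ is $\Sigma_2(C)$, with witnesses decidable from $C'$. So $C''\le_T D$. ∎

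Thus every c.e. minimal pair requires $\emptyset''$, and every high branching degree requires $\emptyset'''$, however they were constructed.

We can also confirm that IP alone does not account for the equivalences. Read the statements of Section 3 in HA, with sets given by codes and common lower bounds given by pairs of total trees that agree. The backward directions of Theorems 6, 10, and 11 use only these forms and are proofs in HA.

**Corollary 13.** *For $n=1,2,3$, the theory HA + $\Sigma_n$-DNE + $\Pi_n$-IP does not prove Split, MinPair, and HighBranch, respectively. In particular, HA + LPO does not prove MinPair.*

*Proof.* Use Kleene realisability relative to $\emptyset^{(n-1)}$. Formulas in $\Sigma_n$ or $\Pi_n$ are realisable exactly if they are true, and then have canonical realisers. Unbounded search realises $\Sigma_n$-DNE.

For $\Pi_n$-IP, apply the given realiser to the canonical candidate realiser of the premise, and simultaneously search for a counterexample to the premise. If the application converges first, return the witness it supplies. Otherwise return any witness.

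A realiser of $\Sigma_n$-LEM would compute $\emptyset^{(n)}$, so there is none. The claim follows from the three backward directions. ∎

## 8 Splitting over Smaller Degrees

We return to CIC for Lachlan's nonsplitting theorem. The only construction needed lets two $\Sigma_3$ propositions compete for making one half of a splitting decidable.

**Lemma 14.** *Assume LPO. From codes of a semi-decidable $b$ and of $\Sigma_3$ propositions $P_0,P_1$, one can compute disjoint semi-decidable $u_0,u_1$ with union $b$ such that*

$$P_j\land\neg P_{1-j}\ \to\ \neg\neg(u_j\text{ is decidable}).$$

*Moreover, $u_j\preceq b$ uniformly, and $b\preceq u_0+u_1$.*

*Proof.* Write $P_j=\exists t\,\forall n\,\exists s.\,f_j(t,n,s)$. For $g=2t+j$, let $\ell(g,s)$ be the largest $l\le s$ such that

$$\forall n<l\ \exists s'\le s.\ f_j(t,n,s').$$

It is non-decreasing in $s$, and unbounded exactly if $t$ witnesses $P_j$.

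When $x$ enters $b$ at stage $s$, find the least $g\le s$ with $\ell(g,s)>x$. If $g$ has parity $j$, put $x$ into $u_{1-j}$. If there is no such $g$, put $x$ into $u_0$. To compute $u_j\,x$ from $b$, ask whether $b\,x$ and, if so, wait for $x$ to be placed. To compute $b\,x$, ask both halves. These are reductions because all predicates involved are classical.

Suppose $t$ witnesses $P_j$ and $P_{1-j}$ is false. Put $g:=2t+j$. For each $g'<g$ of the other parity, $\ell(g',\cdot)$ is not unbounded. As the goal is doubly negated, LPO lets us assume a common bound $m$ for these finitely many functions.

Given $x\ge m$, search for $s\ge g$ with $\ell(g,s)>x$. If $x$ enters $b$ at or after $s$, then the number chosen for it is at most $g$ and has parity $j$. So $x$ goes into $u_{1-j}$. Hence $u_j\,x$ holds exactly if $x$ was put into $u_j$ before stage $s$. A finite table covers $x<m$. ∎

**Theorem 15.** *$\Sigma_3$-LEM implies NonSplit. LPO and NonSplit together imply $\Sigma_3$-DML.*

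*Proof.* Under LPO, the statement that a given tree reduces one semi-decidable predicate to another is $\Pi_3$. So the first claim follows from Fact 3 and Lemma 4.

For the second, let $a,b$ witness NonSplit and assume $\neg(P_0\land P_1)$. Take $u_0,u_1$ from Lemma 14 and put $v_j:=a+u_j$. By NonSplit, $b\preceq v_j$ for some $j$. We refute $P_j$. If it held, then $P_{1-j}$ would be false, so we could assume $u_j$ decidable. This gives $b\preceq v_j\preceq a$, a contradiction. ∎

So it is hard to choose the correct half of a splitting. On the other hand, the double jump of $b$ can always make this choice. Comparing the two observations gives a classical theorem, and we again reason classically. Recall that $H\le_T\emptyset'$ is *high₂* if $H''\equiv_T\emptyset'''$, and *low₂* if $H''\equiv_T\emptyset''$.

**Theorem 16.** *Suppose $H\le_T\emptyset'$ is not high₂. Let $A,B,C\le_T H$, where $B$ is c.e. and $C\not\le_T A$. Then $B$ is the disjoint union of c.e. sets $U_0,U_1$ with*

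$$C\not\le_T A\oplus U_0\qquad\text{and}\qquad C\not\le_T A\oplus U_1.$$

*Proof.* Suppose there is no such splitting. Identify the Booleans with $0$ and $1$, and let $P_j(e)$ say that $\tau_e^{\emptyset''}\,e\triangleright j$. These statements are uniformly $\Sigma_3$, and $P_0(e),P_1(e)$ exclude each other. Let $U_0^e,U_1^e$ be the splitting of $B$ given by Lemma 14.

The sets $U_j^e$ are uniformly computable from $H$. Hence

$$\tau_i\text{ reduces }C\text{ to }A\oplus U_j^e$$

is a $\Pi_2(H)$ relation of $(e,i,j)$. By assumption, for every $e$ it holds of some pair $(i,j)$. So $H''$ can search for such a pair. Let $d(e)$ be the $j$ that it finds.

If $P_j(e)$ holds, then $U_j^e$ is computable. Since $C\not\le_T A$, this gives $d(e)\ne j$. Thus $d(e)$ is never the output of $\tau_e^{\emptyset''}$ on $e$.

As $H'\le_T\emptyset''$, the set $H''$ is c.e. in $\emptyset''$. It also computes $\emptyset''$ and $d$. Arslanov's completeness criterion relative to $\emptyset''$ (Appendix A) yields $H''\equiv_T\emptyset'''$, a contradiction. ∎

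A *Slaman triple* [21] consists of c.e. degrees $\mathbf x>\mathbf 0$ and $\mathbf z\not\le\mathbf y$ such that $\mathbf z\le\mathbf w\lor\mathbf y$ for every non-zero c.e. $\mathbf w\le\mathbf x$.

**Corollary 17.** *Let $\mathbf b$ be a c.e. degree that is not high₂.*

1. *For every c.e. $\mathbf a<\mathbf b$, there are c.e. $\mathbf v_0,\mathbf v_1$ with $\mathbf a<\mathbf v_j<\mathbf b$ and $\mathbf v_0\lor\mathbf v_1=\mathbf b$.*
2. *No Slaman triple lies below $\mathbf b$.*

*Proof.* For 1, take $H=B=C\in\mathbf b$ and $A\in\mathbf a$ in Theorem 16. Let $\mathbf v_j$ be the degree of $A\oplus U_j$. Both lie strictly below their join $\mathbf b$, so neither equals $\mathbf a$.

For 2, take $B\in\mathbf x$, $A\in\mathbf y$, and $C\in\mathbf z$. One of $U_0,U_1$ is not computable, and its degree violates the defining property. ∎

In particular, splitting and density can be combined below every low$_n$ c.e. degree, for every $n$.

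## 9 Discussion

*Scope.* The proofs have not been mechanised. The derivations of the five statements rely on the published constructions in the form of Fact 3, which we have not re-proved. The lower bounds and Theorems 12 and 16 do not. Corollary 13 is about HA. In CIC, our equivalences reduce unprovability to the separation of the logical principles, for which we have not constructed models.

*Related Work.* The definitions of Section 2 and the basic properties of reducibility are those of Forster, Kirst, and Mück [9, 10]. The closest constructive result is the solution of Post's problem from LPO in [25]. The hierarchy of classical principles is due to Akama, Berardi, Hayashi, and Kohlenbach [1]. Our upper bounds apply the conservation theorem of Fujiwara and Kurahashi [12].

Reverse recursion theory measures priority arguments by induction instead of excluded middle; see [6]. Over suitable bounding principles, Sacks splitting is equivalent to $\Sigma_1$ induction, by work of Mytilinaios and Mourad. The minimal pair theorem is equivalent to $\Sigma_2$ induction, by Chong, Qian, Slaman, and Yang [7]. Theorems 6 and 10 show the same pattern in a setting with full induction. Using one set to restrain another during an open interval goes back to Lachlan [15] and to the gap argument of Ambos-Spies, Jockusch, Shore, and Soare [2]. Section 5 alternates two such arguments against finitely many candidate codes to extract a bound. The classification of priority arguments by oracles is described in [23].

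Shore and Slaman separate the high from the low₂ degrees by means of Slaman triples [20, 21]. Bondin [5] shows that every high c.e. degree bounds a nonsplitting pair. With Corollary 17, both bounding properties therefore lie between high and high₂. The corollary concerns only the top of a pair: Cooper and Li [8] construct a low₂ degree over which $\mathbf 0'$ does not split. The extraction of a diagonal function in Theorem 16 resembles, one jump higher, the analysis of cohesive sets by Jockusch and Stephan [14].

*Future Work.* We do not know whether IP can be omitted from the equivalences. The exact strength of NonSplit remains open between the two bounds of Theorem 15. We also leave open which high₂ degrees bound a nonsplitting pair. Finally, the lower bounds use little beyond the library of [9], which makes them natural candidates for mechanisation.

## A Arslanov's Completeness Criterion

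We recall the form of the criterion [3, 13] used in Theorem 16, with its standard proof. We reason classically.

**Lemma 18.** *Let $Z\ge_T Y$ be c.e. in $Y$. Suppose $Z$ computes a Boolean function $d$ such that $d(e)$ is never the output of $\tau_e^Y$ on $e$. Then $Z\equiv_T Y'$.*

*Proof.* Let $\sigma$ compute $d$ from $Z$, and let $Z_s$ and $Y'_s$ be $Y$-computable enumerations. By the recursion theorem, there is a computable function $e$ such that $\tau_{e(n)}^Y$ behaves as follows. It waits for the stage $s$ at which $n$ enters $Y'$. It then runs $\sigma$ on $e(n)$ for $s$ steps against $Z_s$, and returns the result if there is one.

From $Z$ we can compute a stage $s(n)$ from which on this run always returns $d(e(n))$. If $n$ entered $Y'$ after $s(n)$, then $\tau_{e(n)}^Y$ would output $d(e(n))$ on $e(n)$, which is impossible. Hence $n\in Y'$ exactly if $n\in Y'_{s(n)}$, and $Y'\le_T Z$. The converse holds because $Z$ is c.e. in $Y$. ∎
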